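# Local signature formulas for generic maps from four-manifolds to surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayano and Sato localized the signature of hyperelliptic directed broken Lefschetz fibrations over the sphere. We localize the signature of every generic map from a closed oriented 4-manifold to a closed oriented surface. For a generic Riemannian metric, the signature is the signed number of fibres on which the $E_8$ theta series vanishes, minus the signed number of Lefschetz points. For hyperelliptic generic maps we also prove a purely topological formula, which contains the Hayano–Sato theorem.

## 1. Introduction

### 1.1 Generic maps

Let $M^4$ and $B^2$ be closed oriented manifolds. Call a smooth map $f:M\to B$ *generic* if it is injective on its critical set, apart from transverse double points of folds, and each critical point has one of these local forms:

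- a *fold* $(t,\ x_1^2+x_2^2\pm x_3^2)$;
- a *cusp* $(t,\ x_1^3+tx_1+x_2^2\pm x_3^2)$;
- a *Lefschetz point* $z_1z_2$.

Folds and cusps are *definite* for the sign $+$ and *indefinite* for the sign $-$. A Lefschetz point has sign $\epsilon=\pm1$ according as its complex coordinates do or do not induce the orientation of $M$. Let $n_\pm$ count the Lefschetz points of each sign. The fibres $F_y=f^{-1}(y)$ may be disconnected or empty. Stable maps are generic, so generic maps are dense among all smooth maps.

The *vertices* are the cusp values and the double points. They cut the image of the folds into *edges*, which are arcs or circles. The *high side* of an edge is the side where the fibre $F$ has smaller Euler characteristic. The fibre $F_c$ on the low side is obtained by surgery on a *vanishing cycle* $c\subset F$. For a definite fold we put $c=\emptyset$ and $F_c=F\sqcup S^2$.

At each vertex one sector, the *top sector*, lies on the high side of both adjacent edges. The two vanishing cycles in its fibre are disjoint at a double point and meet once at an indefinite cusp. At a definite cusp one is empty and the other bounds a disc.

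### 1.2 Previous results

For a simple closed curve $d$ in a genus-$g$ component of $F$, put
$$w(F,d)=\frac{g}{2g+1}\qquad\text{or}\qquad w(F,d)=\frac{4j(g-j)}{2g+1},$$
according as $d$ is nonseparating or separates the component into genera $j$ and $g-j$.

Extending work of Matsumoto, Endo [E] proved $\sigma(M)=\sum(w(F,d)-1)$ for hyperelliptic Lefschetz fibrations, the sum being over the vanishing cycles. Hayano and Sato [HS, Theorem 1.1] extended this to hyperelliptic *directed* broken Lefschetz fibrations, with one additional term for each fold circle. For these maps $B=S^2$, there are no vertices, and the folds are indefinite and map to parallel circles. The high sides all face a disc containing the Lefschetz values, which are all positive. This is the strongest local signature formula I know for maps to surfaces with folds.

Without folds, more is known. Let $\lambda$ be the determinant of the Hodge bundle.

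- Atiyah [A] proved $\sigma=4\deg\lambda$ for surface bundles. Smith [S, Theorem 1.2] proved $\sigma=4\deg\lambda-n_+$ for relatively minimal Lefschetz fibrations. Yakupov [Y] extended Smith's formula to achiral fibrations.
- Baykur and Hirose [BH] proved $\sigma=-n_+$ for Lefschetz fibrations whose monodromy preserves a Lagrangian.
- Ashikaga and Yoshikawa [AY] localized the signature of fibred complex surfaces using a divisor on moduli space. Kuno [Ku] localized it for certain non-hyperelliptic fibrations. I borrow from them the idea that smooth fibres may contribute.

### 1.3 New results

For a $g\times g$ period matrix $\tau$, let
$$\theta(\tau)=\sum_{v_1,\dots,v_g\in\Gamma}\exp\Big(\pi i\sum_{j,k}\tau_{jk}\,(v_j,v_k)\Big),$$
where $\Gamma$ is the $E_8$ lattice. For $g=0$ put $\theta=1$. This is a Siegel modular form of weight $4$ for $\mathrm{Sp}(2g,\mathbb Z)$ [Fr].

Give $M$ a Riemannian metric. For every $p\in B$, the surface $F_p\setminus\operatorname{Crit}f$ is conformally a compact Riemann surface $\widehat F_p$ minus finitely many points (Lemma 4). Let $Z$ be the set of $p$ such that $\theta$ vanishes at the period matrix of $\widehat F_p$.

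**Theorem A.** *Let $f$ be any generic map. For a residual set of metrics, $Z$ is a finite set of regular values. For every metric with this property,*
$$\sigma(M)=\sum_{p\in Z}\operatorname{ind}_p\theta-n_++n_-,$$
*where $\operatorname{ind}_p\theta$ is the winding number of $y\mapsto\theta(\tau(F_y))$ around $p$.*

Thus folds, cusps and double points contribute nothing. Some auxiliary choice, such as the metric, is unavoidable in a local formula: for every $g\ge3$ there are genus-$g$ surface bundles with nonzero signature [M].

In the hyperelliptic case no metric is needed. Let $\operatorname{Mod}(F)$ be the mapping class group of the union of the components of $F$ of positive genus. Call $f$ *hyperelliptic* if its regular fibres carry classes $\iota\in\operatorname{Mod}(F_y)$ such that:

- $\iota$ is a hyperelliptic involution on each such component;
- the classes $\iota$ are preserved by parallel transport;
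- at each edge, $\iota$ preserves $c$ up to isotopy and induces the given class on $F_c$.

This includes the fibrations of [HS]. It holds automatically if all components of regular fibres have genus at most $2$.

Let $\mathcal H(F)$ be the centralizer of $\iota$, and let $\mathcal H(F,c)$ be the stabilizer of $c$ in it. Write $t_d$ for the right-handed Dehn twist. We will show that there is a unique homomorphism $h_c:\mathcal H(F,c)\to\mathbb Q$ with
$$h_c(t_d)=w(F_c,d)-w(F,d)\tag{1}$$
for every curve $d$ that is disjoint from $c$ and $\iota$-invariant up to isotopy.

A *mirror* at a vertex $v$ is an orientation-reversing diffeomorphism $R$ of $f^{-1}(D_v)$ with $fR=f$, where $D_v$ is a small disc around $v$. Mirrors commuting with the classes $\iota$ always exist (Lemma 2). Choose one at each vertex.

Orient each edge $\gamma$ with its high side on the left, and let $F$ be a fibre on that side. If $\gamma$ is a circle, let $\varphi_\gamma\in\mathcal H(F,c)$ be its monodromy. If $\gamma$ is an arc, transport the mirrors at its initial and final vertices along $\gamma$ to maps $r_0,r_1$ of $F$, and put $\varphi_\gamma=r_0^{-1}r_1\in\mathcal H(F,c)$.

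**Theorem B.** *For every hyperelliptic generic map,*
$$\sigma(M)=\sum_{\text{Lefschetz points}}\epsilon\,\big(w(F,d)-1\big)+\sum_{\text{circles }\gamma}h_c(\varphi_\gamma)+\frac12\sum_{\text{arcs }\gamma}h_c(\varphi_\gamma),$$
*where $d$ and $c$ denote the respective vanishing cycles.*

The values (1) agree with those of the Hayano–Sato homomorphisms on the generators in [HS, Propositions 1.2 and 1.3]. Their theorem is therefore the directed case of Theorem B.

Both theorems rest on the following extension of Smith's formula.

**Theorem C.** *For every generic map, $\lambda^{\otimes4}$ has a natural extension to a complex line bundle $\mathcal L_f$ on $B$, constructed in Section 2, and*
$$\sigma(M)=\deg\mathcal L_f-n_++n_-.$$

Section 7 deduces a closed formula, in terms of vanishing cycles, for all directed broken Lefschetz fibrations, hyperelliptic or not.

## 2. The line bundle

### 2.1 Linear algebra

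Let $\Lambda$ be a unimodular symplectic lattice with symplectic basis $a_j,b_j$, where $a_j\cdot b_k=\delta_{jk}$. A *Hodge structure* is a subspace $E\subset\operatorname{Hom}(\Lambda,\mathbb C)$ with a basis $\omega_1,\dots,\omega_g$ such that $\omega_j(a_k)=\delta_{jk}$ and the matrix $\tau_{jk}=\omega_j(b_k)$ is symmetric with $Y=\operatorname{Im}\tau>0$. Hodge structures form the Siegel space, which is contractible. The holomorphic 1-forms on a compact Riemann surface give a Hodge structure on its first homology.

Put $\mathcal L(E)=(\det E)^{\otimes4}$. A *Lagrangian* will mean a primitive Lagrangian sublattice. The vector
$$e_L=(\omega_1\wedge\dots\wedge\omega_g)^{\otimes4}$$
depends only on $E$ and $L=\langle a_1,\dots,a_g\rangle$. Modularity of $\theta$ says that $\Theta=\theta(\tau)e_L$ depends only on $E$.

**Reduction.** Let $I=\langle a_1,\dots,a_k\rangle$. The elements of $E$ vanishing on $I$ form a Hodge structure $E_I$ on $I^\perp/I$. Its period matrix is $\tau$ with the first $k$ rows and columns deleted. The map $E\mapsto E_I$ is a fibre bundle with contractible fibres. Contraction with $a_1\wedge\dots\wedge a_k$ gives a canonical isomorphism
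$$\mathcal L(E)\cong\mathcal L(E_I),\qquad e_L\mapsto e_{L/I}\quad\text{for all }L\supset I.\tag{2}$$
The class of a simple closed curve $c\subset F$ is zero or primitive, and $H_1(F_c)=c^\perp/\mathbb Zc$. We write $E_c$ for the corresponding reduction.

**Norms.** Put $\|\sum z_j\omega_j\|^2=z^TY\bar z$. The *Hodge norm* on $\Lambda_{\mathbb R}$ is $\|x\|=\sup_{\|\omega\|\le1}|\omega(x)|$. We use these standard properties.

- The norm is Euclidean, and $x\cdot z=\langle Jx,z\rangle$ for an orthogonal complex structure $J$. The norm determines $E$ continuously.
- The Gram matrix of $a_1,\dots,a_g$ is $Y^{-1}$.
- Reduction does not increase the norm of an element of $I^\perp$.
- On a Riemann surface, $\|x\|$ is the least $L^2$ norm of a closed 1-form Poincaré dual to $x$.

**Lemma 1.** *Let $\Lambda'\subset\Lambda$ be a unimodular symplectic sublattice with a Hodge structure, having norm $\|\cdot\|'$ and complex structure $J'$. Suppose a sequence of Hodge structures on $\Lambda$ satisfies $\limsup\|x\|_n\le\|x\|'$ for all $x\in\Lambda'_{\mathbb R}$. Then $\|x\|_n\to\|x\|'$ and $\|J_nx-J'x\|_n\to0$ for all such $x$.*

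*Proof.* The inequality $\|x\|'^2=x\cdot J'x\le\|x\|_n\|J'x\|_n$ gives the first claim. Then
$$\|J_nx-J'x\|_n^2=\|x\|_n^2+\|J'x\|_n^2-2\,x\cdot J'x\to0.\qquad∎$$

### 2.2 Extension across edges

Consider a continuous family of Hodge structures $E_y$ on $H_1(F_y;\mathbb Z)$, for regular values $y$. Call it *admissible* if, along each edge, the family given by $E_y$ on the low side and $(E_y)_c$ on the high side extends continuously across the edge.

Admissible families exist and are unique up to homotopy. Indeed, one first chooses the reduced structure near the edges, then lifts it on the high side, and then extends it. Each step asks for a section of a bundle with contractible fibres, and the same procedure works for homotopies.

By (2), an admissible family defines a line bundle $\mathcal L$ away from the vertices and Lefschetz values. We now specify a homotopy class of *preferred frames* (nowhere-zero sections) around each of these points $p$.

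### 2.3 Preferred frames

**Case 1: $p$ is not an indefinite cusp value.** Let $I$ be the span of the vanishing cycles in the top fibre, or in a nearby fibre if $p$ is a Lefschetz value. It is isotropic, and performing the surgeries one at a time shows that it is primitive.

Choose a Lagrangian $L\supset I$. At a Lefschetz value the monodromy fixes $L$. At a vertex, $L$ induces a Lagrangian in each sector. By (2), the vectors $e_L$ form a frame around $p$.

For another choice $L'$, the ratio $e_{L'}/e_L$ factors through the Siegel space of $I^\perp/I$. So it has a continuous logarithm, and the two frames are homotopic.

**Case 2: $p$ is an indefinite cusp value.** The top lattice is $\langle a,b\rangle\oplus\Lambda'$, where $a,b$ are the vanishing cycles and $a\cdot b=1$. Both surgeries identify $\Lambda'$ with the low lattice in the same way.

Choose a Lagrangian $L\subset\Lambda'$ and a symplectic basis with $a_1=a$, $b_1=b$ and $L=\langle a_2,\dots,a_g\rangle$. Put $\zeta=\tau_{11}/i$. Then $\operatorname{Re}\zeta>0$ and $e_{L+b}=\zeta^{-4}e_{L+a}$.

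Let $\chi$ be a continuous function on the top sector, equal to $0$ near the edge of $a$ and to $1$ near the edge of $b$. Using the principal logarithm, define the preferred frame by
$$e=\zeta^{-4\chi}e_{L+a}\ \text{ on the top sector},\qquad e=e_L\ \text{ on the low sector}.\tag{3}$$
Replacing $(a,b)$ by $(b,-a)$ replaces $(\zeta,\chi)$ by $(\zeta^{-1},1-\chi)$ and leaves $e$ unchanged.

Given another choice $L'$, let $\ell$ be a logarithm of $e_{L'}/e_L$ on the Siegel space of $\Lambda'$. Then
$$\ell(E_b)-\ell(E_a)=-4(\log\zeta'-\log\zeta),$$
because the two sides differ by a constant in $2\pi i\mathbb Z$, and both vanish when $\tau$ is block diagonal. So $e'/e$ has a continuous logarithm, equal to $(1-\chi)\ell(E_a)+\chi\ell(E_b)$ on the top sector and to $\ell(E)$ on the low sector.

**Definition.** The bundle $\mathcal L_f$ is the extension of $\mathcal L$ over $B$ in which the preferred frames extend as frames.

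Its degree is the relative degree of $\mathcal L$ over the complement of small discs, with the preferred frames on the boundary. This does not depend on the admissible family.

Reversing the orientation of the fibres replaces $\tau$ by $-\bar\tau$, and conjugates $\mathcal L$ and the preferred frames. Hence reversing the orientation of $B$, while keeping that of $M$, changes neither $\deg\mathcal L_f$ nor $n_\pm$.

## 3. Mirrors and doubling

**Lemma 2.** *Every vertex has a mirror. If $f$ is hyperelliptic, the mirror can be chosen to commute with $\iota$ up to isotopy on each regular fibre.*

*Proof.* Let $U$ be a union of small round balls, in normal coordinates, around the critical points of $F_v$. The reflection $\rho:x_2\mapsto-x_2$ preserves $U$ and $f$.

For small $D_v$, the manifold $f^{-1}(D_v)\setminus\operatorname{int}U$ is a trivial bundle $D_v\times F^\circ$. Trivialize it with a connection that is $\rho$-invariant near $\partial U$. Then $\rho=\mathrm{id}\times\rho^\circ$ near $D_v\times\partial F^\circ$. The local models show that $\rho^\circ$ maps each boundary circle to itself, reversing it. So $\rho^\circ$ extends to an orientation-reversing diffeomorphism of $F^\circ$, and any such extension defines a mirror.

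Now let $f$ be hyperelliptic, and let $F$ be the top fibre. We seek an orientation-reversing diffeomorphism $r$ of $F$ that equals $\rho$ near $F\cap U$ and commutes with $\iota$ up to isotopy. Commutation in the other sectors then follows, because both classes there are induced by surgery.

At a double point, $F\cap U$ consists of annuli around the vanishing cycles, each of which $\rho$ reverses. At an indefinite cusp it is a regular neighbourhood of $a\cup b$, and $\rho$ preserves both curves and reverses exactly one. At a definite cusp it is a disc. By uniqueness of regular neighbourhoods, it suffices that $r$ preserve each component of $F$ and each vanishing cycle, and reverse the same cycles as $\rho$.

Ignore at first any inessential cycle, and one of any two isotopic cycles. On sphere components take a reflection. On a component of genus $g\ge1$, represent $\iota$ by an involution preserving the remaining cycles, using geodesics of an invariant metric of constant curvature. In the quotient sphere, nonseparating cycles become arcs between branch points, and separating cycles become circles. We may therefore identify the component with the curve
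$$u^2=\prod_{j=1}^{2g+2}(z-j)$$
in such a way that the circles are symmetric about the real axis, the first arc is $[1,2]$, and a second arc is $[3,4]$ at a double point or $[2,3]$ at a cusp. One of the two maps $(z,u)\mapsto(\bar z,\pm\bar u)$ has the required properties.

An omitted parallel cycle is a push-off of a reversed cycle, so we can arrange that $r$ reverses it too. Omitted inessential cycles lie in discs disjoint from the essential ones. Since $r$ preserves each complementary region, it can be isotoped to a suitable reflection on those discs. ∎

Choose a mirror at every vertex. Remove the interiors of the sets $f^{-1}(D_v)$ from two copies of $M$, and glue the copies by the mirrors. Since $f$ is a product over a collar of $\partial D_v$, this gives a generic map $f':M'\to B'$ without vertices, the *double*. Both copies keep the orientation of $M$. In the second copy, the orientations of the base and of the fibres are both reversed.

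**Lemma 3.** *The numbers $\sigma$, $\deg\mathcal L$, $n_+$ and $n_-$ for $f'$ are twice those for $f$.*

*Proof.* The mirror shows that $\sigma(f^{-1}(D_v))=0$, so Novikov additivity gives $\sigma(M')=2\sigma(M)$. The claim about $n_\pm$ is clear.

Restrict an admissible family for $f'$ to the two halves. Preferred frames are natural and are conjugated when the fibre orientation is reversed. So the preferred frames of the two halves are homotopic along each gluing circle. By Section 2.3, each half has relative degree $\deg\mathcal L_f$. ∎

## 4. Proof of Theorem C

Put $\delta=\sigma-\deg\mathcal L+n_+-n_-$. Using the relative degree, $\delta$ is also defined when the base has a boundary consisting of regular values, provided Hodge structures and a frame are given there.

By Novikov additivity, $\delta$ is additive under gluing along boundary circles with matching data. Also $\delta(-X)=-\delta(X)$, where $-X$ has the orientations of both total space and base reversed. We show that $\delta=0$ for closed $M$.

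**Step 1: no folds.** This case is essentially known [A, S, Y], and we derive the form we need. Passing to the covering of $B$ formed by the components of the fibres, we may assume that the fibres are connected of genus $g$.

Let $\nu(f)$ be the vector of signed counts of Lefschetz points of each topological type. If $\nu(f)=0$, the neighbourhoods of the singular fibres occur in pairs $N,-N$. Removing them and gluing the resulting boundaries in pairs gives a surface bundle with the same $\delta$. This is zero by Atiyah's theorem. So $\delta(f)$ is an additive function of $\nu(f)$, and it suffices to check examples whose vectors span over $\mathbb Q$.

For an inessential vanishing cycle, blow up $\Sigma_g\times S^2$ once. Then $\sigma=-1$, $n_+=1$ and $\deg\mathcal L=0$.

For $g\ge1$, the chain relation $(t_1\cdots t_{2g})^{4g+2}=1$ gives a Lefschetz fibration over $S^2$ with only nonseparating cycles. It also shows that every mapping class is a product of positive nonseparating twists. Hence each essential separating type occurs in a Lefschetz fibration over $S^2$ whose other cycles are all nonseparating.

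Smith's theorem gives $\delta=0$ for these fibrations. Our extension of $\lambda^{\otimes4}$ agrees with his: when $L$ contains the vanishing cycle, the normalized forms $\omega_j$ converge to a basis of sections of the dualizing sheaf of the nodal fibre [Fa, Chapter III].

**Step 2: no vertices.** Let $W$ be the preimage of a thin annulus around an indefinite fold circle, and let $V$ be its boundary on the high side. By fibrewise Morse theory (see [Ba]), $W$ is obtained from $V\times[0,1]$ by attaching 2-handles fibrewise along a circle subbundle of $V$ with fibre $c$. Let $\varphi\in\pi_0\operatorname{Diff}^+(F,c)$ be the monodromy of this pair.

Some power $\varphi^N$ preserves every component of $F$ and the orientation of $c$. It is then a product of Dehn twists, and their inverses, along curves disjoint from $c$. So there is an achiral Lefschetz fibration $X\to S$ over an $N$-holed sphere whose boundary is $N$ copies of $V$, and over which the circle subbundle extends, missing the critical points.

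Let $X'\to S$ be obtained by fibrewise surgery on this subbundle, extending the given surgery on the boundary. The closed manifold
$$Q=X\cup NW\cup(-X')$$
carries a generic map, and has the following properties.

- It bounds the five-dimensional trace of the surgery, so $\sigma(Q)=0$.
- The Lefschetz points of $X$ and $-X'$ have opposite signs.
- Its line bundle has degree $0$. To see this, choose Hodge structures for $X$, use their reductions for $X'$, and extend them radially over $NW$. Then (2) identifies the line bundles of $X$ and $X'$. It also identifies their preferred frames, if we use Lagrangians containing both $c$ and the Lefschetz vanishing cycle.

Thus $\delta(Q)=0$, that is,
$$N\delta(W)=\delta(-X)+\delta(X').$$
For a definite fold, $W=(V\times[0,1])\sqcup(S^1\times D^3)$. The same argument applies with $X'=X\sqcup(S\times S^2)$ and trace $(X\times[0,1])\sqcup(S\times D^3)$.

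Choose one $N$ for all the fold circles. In $N$ copies of $M$, replace each $NW$ by $(-X)\sqcup X'$. The resulting map has no folds, and its value of $\delta$ is $N\delta(f)$. So $\delta(f)=0$ by Step 1.

**Step 3: the general case.** Lemma 3 and Step 2 give $2\delta(f)=\delta(f')=0$. ∎

## 5. Proof of Theorem A

Fix a metric on $M$, and let $E_y$ be the Hodge structure of the Riemann surface $F_y$. Limits $y\to p$ are taken through regular values.

### 5.1 Degeneration of periods

For $p\in B$, let $F^\circ$ be $F_p$ with small balls around the critical points removed. A local trivialization embeds $F^\circ$ in all nearby fibres. A class $x\in H_1(F^\circ;\mathbb R)$ thus gives classes $x_y$ on $F_y$.

**Lemma 4.** *The surface $F_p\setminus\operatorname{Crit}f$ is conformally a compact Riemann surface $\widehat F_p$ minus finitely many points. If $\hat x$ is the image of $x$ in $H_1(\widehat F_p;\mathbb R)$, then*
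$$\limsup_{y\to p}\|x_y\|\le\|\hat x\|.$$

*Proof.* There are finitely many ends, all annular. In normal coordinates the fibre is real algebraic, so its area in a ball of radius $r$ is $O(r^2)$ by Crofton's formula. The cutoff function that is linear in $\log r$ on $\eta^2\le r\le\eta$ therefore has Dirichlet energy $O(1/|\log\eta|)$. Hence every end has infinite modulus and is a punctured disc.

Let $\alpha$ be a closed form dual to $x$ and supported in the interior of $F^\circ$. The harmonic form dual to $\hat x$ is $\alpha+du$ for some smooth $u$. Multiplying $u$ by logarithmic cutoffs, we obtain forms $\alpha+du'$ supported away from the punctures, with norms arbitrarily close to $\|\hat x\|$. Transport such a form to $F_y$, using a trivialization near its support. The result is closed and dual to $x_y$, and its norm tends to that of $\alpha+du'$. ∎

Write $\widehat E_p$ for the Hodge structure of $\widehat F_p$, and $\hat\tau$ for its period matrix.

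Suppose $p$ is not an indefinite cusp value. In a nearby fibre, let $I$ be the span of the boundary circles of $F^\circ$, which is the span of the vanishing cycles. The image of $H_1(F^\circ)$ is $I^\perp$, and $I^\perp/I=H_1(\widehat F_p)$. Since reduction does not increase norms, Lemmas 4 and 1 give
$$(E_y)_I\to\widehat E_p,\qquad\|c\|\to0\ \text{ for all }c\in I.\tag{4}$$
In particular, the family $E_y$ is admissible.

At an indefinite cusp value we have $H_1(F^\circ)=\Lambda'$. The same argument shows that $(E_y)_a$ and $(E_y)_b$ in the top sector, and $E_y$ in the low sector, all tend to $\widehat E_p$.

**Lemma 5.** *Let $I=\langle a_1,\dots,a_k\rangle$. Suppose that, along a sequence of Hodge structures, $\|a_j\|\to0$ for $j\le k$ and the period matrix $\tau''$ of $E_I$ tends to a period matrix $\hat\tau$. Then $\theta(\tau)\to\theta(\hat\tau)$.*

*Proof.* Write $v=(v',v'')\in\Gamma^k\times\Gamma^{g-k}$ and $Y[v]=\sum Y_{jl}(v_j,v_l)$. Completing the square gives
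$$Y[v]=S[v']+Y''[v''+Cv']$$
for a real matrix $C$. Here $Y''=\operatorname{Im}\tau''$, and $S^{-1}$ is the upper left $k\times k$ block of $Y^{-1}$. That block is the Gram matrix of $a_1,\dots,a_k$, so the least eigenvalue of $S$ tends to infinity.

The terms of $\theta(\tau)$ with $v'=0$ sum to $\theta(\tau'')$. The sum of the others has absolute value at most
$$\Big(\sum_{v'\ne0}e^{-\pi S[v']}\Big)\ \sup_{\xi}\sum_{v''}e^{-\pi Y''[v''+\xi]}.$$
The first factor tends to $0$. The second stays bounded, since $Y''$ converges to a positive definite matrix and the sum is periodic in the real vector $\xi$. ∎

### 5.2 Indefinite cusps

Let $q$ be an indefinite cusp point, with $p=f(q)$ and vanishing cycles $a,b$.

**Lemma 6.** *As $y\to p$ in the top sector, the angle between $a$ and $b$ for the Hodge norm tends to $\pi/2$, and $\|a\|\,\|b\|\to1$.*

*Proof.* We first adapt the normal coordinates to the metric. In $\ker df_q$, let $\partial_1$ span the kernel of the Hessian. Choose an orthogonal basis $\partial_2,\partial_3$ of its orthogonal complement in which the Hessian is $x_2^2-x_3^2$. The Morse lemma with parameters $(t,x_1)$ brings $f$ to the form $(t,G(t,x_1)+x_2^2-x_3^2)$ without changing these three directions at $q$. Versality of $x_1^3+tx_1$ then brings $G$ to normal form, changing only $(t,x_1)$ and the target coordinates.

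In these coordinates, the differential of $\rho:x_2\mapsto-x_2$ is an isometry of $\ker df_q$. The fibres lie in the slices $t=\text{const}$. So, given $\varepsilon>0$, there is a ball $U$ around $q$ in which $\rho$ changes the $L^2$ norms of 1-forms on fibres by a factor of at most $1+\varepsilon$. For $y$ near $p$ in the top sector, $F_y\cap U$ is a one-holed torus. After possibly exchanging $a$ and $b$, we have $\rho_*a=a$ and $\rho_*b=-b$.

Put $P=\mathbb Ra+\mathbb Rb$. We claim that, for $y$ near $p$, every $x\in P$ is dual to a closed form supported in $F_y\cap U$ of norm at most $(1+\varepsilon)\|x\|$.

The end of $F_p\setminus\{q\}$ is a punctured disc. So for any $N$, the surface $F_p\cap U$ contains a conformal cylinder $S^1\times[0,N]$ around $q$. For $y$ near $p$, this cylinder is carried into $F_y$ with conformal distortion at most $2$. It separates an inner part, which lies in $U$ and contains $a$ and $b$, from an outer part.

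On the union of the cylinder and the outer part, the harmonic form dual to $x$ is exact, say $du$. Some unit subcylinder carries energy at most $\|x\|^2/N$. Normalize $u$ to have mean zero there. Replace $du$ by $d(\kappa u)$, where $\kappa$ falls from $1$ to $0$ as we cross that subcylinder outwards. This does not change the cohomology class. By the Poincaré inequality, the new energy is at most $(1+C_0/N)\|x\|^2$ for an absolute constant $C_0$. Taking $N$ large proves the claim.

Applying $\rho$ to this form gives $\|\rho_*x\|\le(1+\varepsilon)^2\|x\|$ for all $x\in P$. Taking $x=a/\|a\|\pm b/\|b\|$ proves the statement about the angle.

For $x\in\Lambda'_{\mathbb R}$ and $z\in P$, Lemmas 4 and 1 give
$$|\langle x,z\rangle|=|z\cdot(Jx-J'x)|=o(1)\,\|z\|.\tag{5}$$
So $a$, $b$ and $\Lambda'$ are asymptotically orthogonal. The Gram determinant of the whole lattice is $1$, and that of $\Lambda'$ tends to $1$. Hence $\|a\|\,\|b\|\to1$. ∎

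In (3), take $\chi$ to be a continuous function of $\|a\|/\|b\|$ that equals $0$ below $1/2$ and $1$ above $2$. This is allowed by (4), since $\|a\|\,\|b\|\ge1$.

**Lemma 7.** *Every sequence $y\to p$ has a subsequence along which $\Theta/e$ tends to a positive multiple of $\theta(\hat\tau)$.*

*Proof.* In the low sector the limit is $\theta(\hat\tau)$. In the top sector, Lemma 6 lets us pass to a subsequence of one of three kinds.

- If $\|a\|\to0$, then eventually $e=e_{L+a}$, and the limit is $\theta(\hat\tau)$ by Lemma 5.
- If $\|b\|\to0$, the same holds with $e=e_{L+b}$.
- If $\|a\|^2\to1/s$ with $0<s<\infty$, then $\tau\to\operatorname{diag}(is,\hat\tau)$ by Lemma 6 and (5). Also $\chi$ tends to some $\chi_0$. The limit is $s^{4\chi_0}\theta(is)\theta(\hat\tau)$, and $\theta(is)=\sum_{v\in\Gamma}e^{-\pi s(v,v)}>0$. ∎

### 5.3 The formula

Assume that $Z$ contains no critical value. By (4) and Lemma 5, $\Theta$ extends continuously across the edges as a section of $\mathcal L$, and it does not vanish on them.

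Now let $p$ be a vertex or a Lefschetz value, with preferred frame $e$. Apply (4) and Lemma 5, or Lemma 7 at an indefinite cusp. Near $p$, the ratio $\Theta/e$ is bounded away from zero and its argument tends to $\arg\theta(\hat\tau)$. So $\Theta$ is itself a preferred frame around $p$.

Thus $Z$ is a compact set of regular values. If it is finite, then $\deg\mathcal L_f=\sum_{p\in Z}\operatorname{ind}_p\theta$, and Theorem C gives the formula.

### 5.4 Genericity

Stratify $B$ into the regular set, the open edges, and the remaining points. Cover each stratum by countably many small cells.

Over a cell, trivialize the family $F_p\setminus\operatorname{Crit}f$, using translation in $t$ near a fold. The fibre metrics then give Beltrami coefficients on a fixed surface $\widehat F_{p_0}$. These depend smoothly, in $L^\infty$, on $p$ and on the metric. By Ahlfors–Bers theory [N], we obtain a smooth map from the cell to the Teichmüller space $\mathcal T$ of $\widehat F_{p_0}$, taken as a product over components.

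The function $\theta\circ\tau$ is holomorphic on $\mathcal T$. It is not identically zero, since by Lemma 5 it tends to $1$ when all the $a_j$ are pinched. Its zero set is therefore a countable union of complex submanifolds: its smooth part, of codimension one, and others of higher codimension.

Variations of the metric supported away from $\operatorname{Crit}f$ realize every tangent direction of $\mathcal T$. Indeed, a holomorphic quadratic differential that annihilates all smooth Beltrami differentials supported away from a finite set is zero. By parametric transversality, for a residual set of metrics all our maps are transverse to all these submanifolds.

For such a metric, $Z$ misses the strata of dimension at most one and is discrete in the regular set. It is compact by Section 5.3, hence finite. ∎

## 6. Proof of Theorem B

**Canonical frames.** The hyperelliptic mapping class group of a connected surface has $H^1=H^2=0$ with rational coefficients. This is in [Ka] for genus at least $2$, and is classical for $\mathrm{SL}(2,\mathbb Z)$. The group $\mathcal H(F)$ contains a product of such groups with finite index, so the same holds for $\mathcal H(F)$.

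Choose a family of Hodge structures over a classifying space of $\mathcal H(F)$. Some power $\mathcal L^k$ then has a frame $u_F$, unique up to homotopy. We use one $k$ for the finitely many surfaces that occur. By pullback, $u_F$ is defined up to homotopy for every $F$-bundle with monodromy in $\mathcal H(F)$.

**The homomorphism $h_c$.** Over a classifying space of $\mathcal H(F,c)$, the isomorphism (2) makes $u_{F_c}/u_F$ a map to $\mathbb C^*$. Define $h_c$ to be $1/k$ times the induced homomorphism to $\pi_1(\mathbb C^*)=\mathbb Z$.

Let $d$ be an $\iota$-invariant curve and $L\ni d$ a Lagrangian. Over a circle with monodromy $t_d$, let $w'(F,d)$ be $1/k$ times the winding number of $u_F/e_L^k$. If $d$ is disjoint from $c$, take $L$ containing both curves. This gives
$$h_c(t_d)=w'(F_c,d)-w'(F,d).\tag{6}$$

**Maps without vertices.** The frames $u_F$ trivialize $\mathcal L_f^k$ outside small discs around the Lefschetz values and thin annuli around the edges. Extend them to a section over $B$ and count zeros.

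A disc contributes $k\epsilon\,w'(F,d)$. Its vanishing cycle $d$ is $\iota$-invariant because $t_d$ commutes with $\iota$. An annulus contributes the winding number of $u_{F_c}/u_F$ along $\gamma$, which is $k\,h_c(\varphi_\gamma)$. Theorem C now gives
$$\sigma(M)=\sum\epsilon\,\big(w'(F,d)-1\big)+\sum_\gamma h_c(\varphi_\gamma).\tag{7}$$

**The equality $w'=w$.** By uniqueness of the frames, $w'(F,d)$ depends only on $d$ and the component containing it. It vanishes for inessential $d$.

All nonseparating $\iota$-invariant curves in genus $g$ are equivalent under the hyperelliptic group. The standard hyperelliptic Lefschetz fibration on $\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}{}^2$ has $8g+4$ singular fibres, all of nonseparating type. So (7) gives $-4g-4=(8g+4)(w'-1)$, that is, $w'=g/(2g+1)$.

If $c$ cuts off genus $j$, apply (6) to the chain relation $t_c=(t_1\cdots t_{2j})^{4j+2}$:
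$$-w'(F,c)=4j(2j+1)\Big(\frac{j}{2j+1}-\frac{g}{2g+1}\Big)=-\frac{4j(g-j)}{2g+1}.$$
Hence $w'=w$. This proves (1), and proves Theorem B for maps without vertices.

The twists in (1) generate a subgroup of finite index in $\mathcal H(F,c)$, by [HS, Proposition 1.2] and the generation of hyperelliptic groups by the standard chain of twists. So (1) determines $h_c$.

**The general case.** Form the double $f'$ with the chosen mirrors. It is hyperelliptic, because the mirrors commute with $\iota$.

Each Lefschetz point of $f$ occurs twice, with the same sign and type. Each circle of $f$ also occurs twice with the same contribution. Indeed, in the second copy its direction is reversed, and reversing the fibre orientation changes the sign of $h_c$ by (1). The two copies of an arc join to form one circle, with monodromy $r_0^{-1}r_1$.

Apply (7) to $f'$ and divide by $2$, using Lemma 3. ∎

## 7. A closed formula for directed fibrations

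Let $f:M\to S^2$ be any directed broken Lefschetz fibration. Let $D$ be the disc containing the Lefschetz values, and let $F$ be a regular fibre over $D$.

Let $d_1,\dots,d_n\in H_1(F)$ be the Lefschetz vanishing classes, and put $T_k(x)=x+(d_k\cdot x)d_k$. Order them so that the monodromy of $\partial D$ is $T_n\cdots T_1$.

Choose a Lagrangian in the homology of the lowest fibre. Take its successive preimages under the surgeries to obtain a Lagrangian $L\subset H_1(F)$, with basis $\ell_1,\dots,\ell_g$. Identify $H_1(F;\mathbb R)$ with $\mathbb C^g$ by sending $a_j$ to the $j$th unit vector and $b_j$ to $i$ times that vector. For $0\le k\le n$, put
$$z_k=\det\nolimits_{\mathbb C}\big(T_k\cdots T_1\ell_1,\ \dots,\ T_k\cdots T_1\ell_g\big).$$

**Corollary D.** *With $\operatorname{Arg}$ taking values in $(-\pi,\pi)$,*
$$\sigma(M)=-n-\frac2\pi\sum_{k=1}^n\operatorname{Arg}\frac{z_k}{z_{k-1}}.$$

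For Lefschetz fibrations, winding numbers in the symplectic group were used in [ABKP].

*Proof.* The lowest fibre has trivial monodromy, so $e_L$ defines a frame of $\mathcal L_f$ outside $D$.

Along the $k$th standard loop in $D$, trivialize real homology so that parallel transport is $x\mapsto x+s(d_k\cdot x)d_k$ for $0\le s\le1$. In these trivializations take the constant Hodge structure $\tau=i\,\mathrm{Id}$ and its constant frame $u=(\omega_1\wedge\dots\wedge\omega_g)^{\otimes4}$. The transport fixes pointwise every Lagrangian containing $d_k$. So $u$ is preferred on each loop and extends to a frame over $D$.

Thus $\deg\mathcal L_f$ is the winding number of $e_L/u=z^{-4}$, where $z$ is the determinant of the transported basis of $L$. On the $k$th loop, $z$ is nonzero. It is also affine in $s$, since the transport differs from the identity by $s$ times a map of rank at most one. Its argument therefore changes by $\operatorname{Arg}(z_k/z_{k-1})$. Now apply Theorem C. ∎

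For example, take the genus-one fibration with monodromy $(t_bt_a^2t_b)^2$ and fold cycle $a$. The first four twists move $z$ through $1,\ 1-i,\ -i,\ -1-i,\ -1$, and the next four repeat this with the opposite sign. The total angle is $-2\pi$, so $\sigma=-8+4=-4$, in agreement with [HS, Example 5.1].
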